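\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arccot}{\operatorname{arccot}}

\begin{document}
\title{Localization in a laser speckle beyond fourth order:\\ the complete weak disorder series and the effective mobility edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lyapunov exponent (LE) of a particle in a 1D laser speckle is known to fourth order in the disorder strength $g$. That approximation diverges at the effective mobility edge $k=k_c$, and above the edge it cannot distinguish blue from red detuning. For a rectangular aperture we prove that the LE has an asymptotic expansion to all orders at every irrational $k/k_c$, and we give a formula for the coefficients. For $k_c<k<2k_c$ the fifth order coefficient is reduced to a double integral of a positive function, so that weak blue-detuned speckle localizes more strongly than red. Near the edge the series is resummed with a proven error bound. The divergence is replaced by an explicit monotone crossover of width proportional to $g^2$, and at the edge the LE behaves as $\pi k_c g^4\ln(1/|g|)$.
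\end{abstract}
\maketitle

Ultracold atoms have made it possible to observe Anderson localization of matter waves directly. In the experiment of Ref.~\cite{Billy}, a condensate expands along a 1D guide through a weak laser speckle. Its final density profile is governed by the single-particle Lyapunov exponent (LE), the inverse of the localization length \cite{LSP}. Two features set this disorder apart from the standard models. The intensity is the squared modulus of a Gaussian field, so the potential is skewed, with a sign fixed by the detuning. The field comes from a finite aperture, so the potential contains no wave numbers above a cutoff $2k_c$.

A single scattering event therefore cannot reverse an atom with $k>k_c$. The Born approximation vanishes there, and $k_c$ is called an effective mobility edge \cite{IK,LSP}. Gurevich and Kenneth \cite{GK} and, independently, Lugan \textit{et al.} \cite{Lugan} calculated the LE through fourth order. Their result leaves two problems. The fourth order coefficient diverges logarithmically at $k_c$, which is just where the LE drops. Also, above $k_c$ the approximation is even in the potential, whereas the simulations of Ref.~\cite{GK} show a strong dependence on its sign.

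For independent site energies the weak disorder series, with its anomalies at rational wave numbers, is well understood \cite{DG,BK}. For correlated potentials, the rigorous treatments of Refs.~\cite{CS,SSB} give the Born term under mixing assumptions. These do not apply to speckle: a band-limited field is analytic, and is determined everywhere by its values on one interval. Formal calculations for potentials with a spectral cutoff reach fourth order \cite{Tessieri,GK,Lugan}, as does a recent one for stealthy point scatterers \cite{Yuan}. Power counting indicates which order leads beyond each further edge \cite{Lugan,Vanoni}.

In this paper we obtain three results for the rectangular aperture: (I) the expansion to all orders, with a proof that it is asymptotic to the true LE; (II) its fifth order term above the edge; and (III) a formula that is uniformly valid at and above the edge. We use two known devices. One is the hierarchy of equations for powers of the reflection amplitude \cite{Berezinskii,PF}. The other is complex deformation of the disorder average, which for Gaussian potentials takes the form of a complex translation \cite{MPR}. For speckle we rotate the intensity instead.

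With lengths measured in units of $1/k_c$, the model is
\begin{equation}
-\psi''+2kg\,v(x)\psi=k^2\psi,\qquad v=I-1,\qquad I=|E|^2 .
\end{equation}
Here $E$ is a centered circular complex Gaussian field with
\begin{equation}
\langle E(x)\bar E(y)\rangle=K(x-y),\qquad K(x)=\frac{\sin x}{x}=\int_{-1}^{1}\frac{dp}{2}\,e^{ipx}.
\label{K}
\end{equation}
As an operator, $0\le K\le\pi$. Blue detuning corresponds to $g>0$, and the parameters of Ref.~\cite{GK} are $\gamma=2k$ and $\beta^2=\pi g^2/2k$. The LE is $\lambda=\lim_{x\to\infty}(2x)^{-1}\langle\ln(k^2|\psi|^2+|\psi'|^2)\rangle$ for the solution with $\psi(0)=1$, $\psi'(0)=-ik$.

Throughout, $|g|$ is small and $k$ lies in a compact subset of $(0,\infty)$. The letters $C,c$ denote positive constants independent of $g$, and $O(g^\infty)$ means smaller than every power of $|g|$. We put
\[
\Lambda=\ln(1/|g|),\qquad L_0=\Lambda^2/g^2 .
\]
Two standard Gaussian estimates will be needed.

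(G1) If a real functional $X$ changes by at most $B$ under every shift of unit Cameron--Martin norm, then $P(X<\langle X\rangle-r)\le e^{-cr^2/B^2}$ \cite{Ledoux}. For the field (\ref{K}), such a shift has spectrum in $[-1,1]$ and squared $L^2$ norm $\pi$.

(G2) If $X$ lies in the Wiener chaos of degree at most six, then $P(|X|>r\langle|X|^2\rangle^{1/2})\le Ce^{-cr^{1/3}}$ \cite{Janson}.

It is convenient to allow absorption, replacing $gv$ by a complex function $w$ with $\im w\le0$. Writing $\psi=A(1+z)$ and $\psi'=-ikA(1-z)$, one finds
\begin{equation}
z'=2ikz-iw(1+z)^2,\qquad (\ln A)'=-ik+iw(1+z).
\label{ric}
\end{equation}
The current $J=|A|^2(1-|z|^2)$ and the Wronskian of two solutions obey
\begin{equation}
J'=-2\im w\,|\psi|^2,\qquad A\tilde A\,(z-\tilde z)=\text{const}.
\label{cur}
\end{equation}
In particular, $z$ never leaves the closed unit disc. Let $z_L$ be the value at $x=0$ of the solution with $z(-L)=0$. This is the reflection amplitude of a sample of length $L$. For $w=gv-i\eta$ define
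\[
\omega_L(\eta)=i\langle w(0)(1+z_L)\rangle .
\]
By (\ref{ric}), $\re\omega_L(0)$ is the growth rate of $\langle\ln|A|\rangle$ at length $L$.

We first show that, for $0\le\eta\le1$, the limit $\omega_\infty$ exists and
\begin{align}
\omega_L(\eta)-\omega_\infty(\eta)&=O(g^\infty)\qquad\text{for }L\ge L_0,\label{loc}\\
|\omega_\infty(\eta)-\omega_\infty(0)|&\le C|g|^{-3}\eta^{1/12}+O(g^\infty).\label{hol}
\end{align}
Thus $\lambda=\re\omega_\infty(0)$. Note that above the edge $L_0$ is much shorter than the localization length.

Let $\Psi[I]$ be either $w(0)(z_{L'}-z_L)$, with $L\le L'\le2L$, or $v(0)[z_L(\eta)-z_L(0)]$. It depends only on $I$ in $[-2L,0]$. It extends analytically to complex $I$ with $g\im I\le0$, where it is bounded by $C(1+|I(0)|)$. We claim that for $\tau g>0$ and $|\tau|\le1$,
\begin{equation}
|\langle\Psi[I]\rangle|\le e^{C\tau^2L}\left(\langle|\Psi[(1-i\tau)I]|\rangle+Ce^{-L}\right).
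\label{rot}
\end{equation}
To see this, let $E_M$ be the conditional expectation of $E$ given its first $M$ Taylor coefficients at $x=-L$. Every derivative of $E$ has variance at most one, so $\langle|E-E_M|^2\rangle^{1/2}\le L^M/M!$ on $[-2L,0]$. By (\ref{ric}), a change $\delta w$ alters $z$ by at most $4e^{4\int|w|}\int|\delta w|$. The fourth moment of this exponential is at most $e^{CL}$, because $\langle e^{\theta\int I}\rangle=\det(1-\theta K)^{-1}$ for small $\theta$, with $K$ restricted to the interval. Hence, if $M$ is a large enough multiple of $L$, replacing $I$ by $I_M=|E_M|^2$ changes either average in (\ref{rot}) by at most $Ce^{-L}$.

Now $E_M$ is a combination of $M$ independent standard complex Gaussians $\xi_j$. Thus $I_M$ equals $\rho=\sum|\xi_j|^2$ times a function independent of $\rho$, and $\rho$ has density proportional to $\rho^{M-1}e^{-\rho}$. Turning the $\rho$ contour onto the ray $(1-i\tau)\mathbb R_+$ gives
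\[
\langle\Psi[I_M]\rangle=(1-i\tau)^M\langle e^{i\tau\rho}\Psi[(1-i\tau)I_M]\rangle ,
\]
and (\ref{rot}) follows.

The rotated medium absorbs at a rate of at least $\tau gI$. Divide $[-L,0]$ into unit cells and set $\phi_j=\min\{1,\inf|E|,(E_0-\sup|E|)_+\}$, with the extrema taken over cell $j$. For a large constant $E_0$ we have $\langle\phi_j\rangle=c_0>0$. A unit shift $\varphi$ changes $\sum\phi_j$ by at most $\sum_j\sup|\varphi|\le C\sqrt L$, by the Sobolev inequality. So by (G1), except with probability $e^{-cL}$, at least $c_0L/4$ cells have $c_0/4\le|E|\le E_0$.

In such a cell the coefficients of the wave equation are bounded. Therefore $\int|\psi|^2\ge c|A|^2$, with $A$ taken at the left end of the cell, and $J$ increases by at least $c\tau g|A|^2\ge c\tau gJ$. Normalize two solutions by $A=\tilde A=1$ at the start of the first such cell. Since $|A|^2\ge J$, Eq.~(\ref{cur}) gives
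\[
|z_{L'}-z_L|\le C(\tau g)^{-1}e^{-c\tau gL}.
\]
With $\tau$ a small multiple of $g$, Eq.~(\ref{rot}) yields $|\omega_{L'}-\omega_L|\le Cg^{-2}e^{-cg^2L}$. Summing over successive doublings of $L$ proves (\ref{loc}).

For (\ref{hol}), take $L=L_0$ and $\tau=g|g|$, so that $\tau^2L\le1$. Differentiating (\ref{ric}) gives $\partial_\eta z_L=-A(0)^{-2}\int\psi^2$. In the rotated medium $|A(0)|^2\ge J(0)\ge2|g|^3(\min I)\int|\psi|^2$. Hence $|z_L(\eta)-z_L(0)|\le\eta^{1/2}|g|^{-3}$ whenever $\min I\ge\eta^{1/2}$. In one cell, $P(\inf|E|<\delta)\le C\delta^{2/3}$, as follows by sampling $E$ on a grid of step $\delta^{4/3}$ and using $\langle\sup|E'|^2\rangle\le C$. The exceptional event thus has probability at most $CL\eta^{1/6}$. The Cauchy--Schwarz inequality and Eqs.~(\ref{rot}) and (\ref{loc}) now give (\ref{hol}).

The cell argument also works with a constant absorption $\eta>0$. It shows that $z_L$ then converges almost surely, which defines a stationary solution $z(x)$. Convergence persists when $w$ is perturbed by any function of modulus at most $\eta/2$. By Vitali's theorem the limit is analytic in such perturbations.

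We can now state the expansion.

\textbf{(I)} \emph{Let $N\ge3$, and suppose that none of $k,2k,\ldots,Nk$ is an integer. Then, as $g\to0$ with either sign,}
\begin{equation}
\lambda=\sum_{n=2}^{N-1}g^n\lambda_n(k)+O(g^N),\qquad\lambda_n=\re\Omega_n,
\label{series}
\end{equation}
\begin{equation}
\Omega_n=-(-i)^n\sum_{\mathbf m}2^{\nu(\mathbf m)}\int_{s_j>0}C_n(\mathbf s)\prod_{j=1}^{n-1}m_j\,e^{2ikm_js_j}\,ds_j .
\label{coef}
\end{equation}
The sum runs over sequences of positive integers with $m_1=m_{n-1}=1$ and $|m_{j+1}-m_j|\le1$, and $\nu(\mathbf m)$ counts the indices with $m_{j+1}=m_j$. The function $C_n$ is the moment of $v$ at $n$ ordered points with consecutive gaps $s_j$,
\[
C_n=\langle v(x_1)\cdots v(x_n)\rangle=\sum_\pi\prod_{i=1}^nK(x_i-x_{\pi(i)}),
\]
where $\pi$ runs over permutations without fixed points. The integrals are understood with $k\to k+i0$. For irrational $k$, the result holds for every $N$.

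To prove it, choose $\ell=|g|^{-1/N}$ and $\eta=|g|^{12(N+3)}$. By (\ref{hol}), $\lambda=\re\,i\langle wz\rangle+O(g^N)$, where $z$ is the stationary solution. Let $\chi$ be a smooth function equal to one on $[0,1]$ and zero beyond 2. Integrating the $s$ derivative of $\chi(s/\ell)e^{2ikms}z^m(x-s)$ and using (\ref{ric}), we get for $m\ge1$
\begin{align}
z^m(x)={}&-im\int_0^\infty ds\,\chi(s/\ell)\,e^{2ikms}\left[w\,(z^{m-1}+2z^m+z^{m+1})\right](x-s)\nonumber\\
&-\int_0^\infty\frac{ds}{\ell}\,\chi'(s/\ell)\,e^{2ikms}z^m(x-s).
\label{iter}
\end{align}
Insert this in $i\langle wz\rangle$. Apply it again to the powers of $z$ in the first line, $N$ times in all, stopping whenever $z^0$ is reached. Terms with $N+1$ factors of $w$ are $O(|g|^{N+1}\ell^N)=O(g^N)$, since $|z|\le1$. Terms that end at $z^0$ with $n\le N$ factors sum to $g^n\Omega_n^{(\ell)}+O(\eta\ell^N)$, where $\Omega_n^{(\ell)}$ is (\ref{coef}) with cutoffs $\chi(s_j/\ell)$. It remains to discard the terms containing $\chi'$ and to remove the cutoffs.

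By stationarity, each term with $\chi'$ is an integral, over a volume $O(\ell^N)$, of expressions
\begin{equation}
\int\frac{ds}{\ell}\,\chi'(s/\ell)\,e^{2ikms}\Big\langle z^m(0)\prod_iv(s+x_i)\Big\rangle,\qquad x_i\ge0,\quad1\le m\le N,
\label{bdry}
\end{equation}
with at most $N$ factors $v$. By Wick's theorem, their product is a sum of normal-ordered monomials with $r\le N$ factors $E$ and $r$ factors $\bar E$. The coefficients are bounded and independent of $s$. Gaussian integration by parts turns the average of such a monomial against $z^m(0)$ into $\mathcal M(\varphi_1,\ldots,\varphi_{2r})$. Here $\varphi_a(y)=K(s+x_a-y)$, and
\[
\mathcal M=\left\langle\partial_{\theta_1}\cdots\partial_{\theta_{2r}}z^m(0)\right\rangle_{\theta=0},\qquad I\to\Big(E+\sum_{a\le r}\theta_a\varphi_a\Big)\Big(\bar E+\sum_{a>r}\theta_a\varphi_a\Big).
\]

The multilinear form $\mathcal M$ involves the $\varphi_a$ only at $y\le0$. Put $\|\varphi\|=\sup_{y\le0}(1+|y|)^{1/2}|\varphi(y)|$ and $X=\sup_{y\le0}(1+|y|)^{-1/2}|E(y)|$. All moments of $X$ are finite. If $\|\varphi_a\|\le1$ and $|\theta_a|\le c\eta/(1+X)$, then $w$ changes by at most $\eta/2$, and $z$ stays analytic and bounded by one. Cauchy's estimate gives
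\[
|\mathcal M|\le C\eta^{-2r}\prod_a\|\varphi_a\| .
\]
Next, split each $K(s+x_a-y)$ into the two terms $\pm e^{\pm i(s+x_a-y)}/2i(s+x_a-y)$. After removal of the factor $e^{\pm is}$, the $p$th derivative in $s$ of either term has norm at most $C_ps^{-p}$. The average in (\ref{bdry}) is therefore of the form
\begin{equation}
\sum_{|j|\le N}e^{2ijs}\,b_j(s),\qquad|\partial_s^pb_j|\le C_p\,\eta^{-2N}s^{-p}.
\label{symb}
\end{equation}
By hypothesis $km+j\ne0$. Integrating by parts $p$ times bounds (\ref{bdry}) by $C_p\eta^{-2N}\ell^{-p}$. As $p$ is arbitrary, these terms are $O(g^\infty)$.

The cutoffs are removed in the same way. As a function of one gap $s_j\ge1$, the moment $C_n$ has the form (\ref{symb}) without the factor $\eta^{-2N}$, because an even number of lines $i\to\pi(i)$ crosses each gap. The operator $\ell\partial_\ell$ confines one gap to $[\ell,2\ell]$, so $|\ell\partial_\ell\Omega_n^{(\ell)}|\le C_p\ell^{n-1-p}$. This bound is uniform when $k$ is given a small positive imaginary part. Hence $\Omega_n^{(\ell)}=\Omega_n+O(\ell^{-p})$ for every $p$, and (I) is proved.

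For $n\le4$, Eq.~(\ref{coef}) reproduces the general formulas of Ref.~\cite{Lugan}. The excluded values of $k$ are those at which $m$ reflections can resonate with the sharp ends of the aperture. They include the edge $k=1$, and the point $k=1/2$ at which Ref.~\cite{Lugan} found a kink in $\lambda_4$.

We now evaluate the first term that depends on the detuning above the edge. Let $1<k<2$ and $\gamma=2k$. On the triangle $T=\{a\le1,\ b\le1,\ a+b\ge\gamma-2\}$ put $q=a+b$, $r=\gamma-q$, and
\begin{align}
\mathcal A&=\frac{\gamma(2-r)}{qr}+\ln\frac{(1+a)(1+b)}{(\gamma-1-a)(\gamma-1-b)},\\
\mathcal B&=\frac{\mathcal L(a)+\mathcal L(b)}{r}+\frac{\mathcal L(\gamma-a)+\mathcal L(\gamma-b)}{\gamma+r},\qquad\mathcal L(a)=\ln\left|\frac{1+a}{1-a}\right| .
\end{align}

\textbf{(II)} \emph{For $1<k<2$ one has $\lambda_2=\lambda_3=0$ and}
\begin{equation}
\lambda_4=\frac\pi4\iint_T\frac{\mathcal A}{q}\,da\,db,\qquad\lambda_5=\frac{\pi\gamma}{2}\iint_T\frac{\mathcal A\mathcal B}{q}\,da\,db>0 .
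\label{l45}
\end{equation}

To derive this, insert (\ref{K}) in (\ref{coef}) and integrate over the gaps:
\begin{equation}
\lambda_n=-\im\sum_{\mathbf m}2^{\nu(\mathbf m)}\Big\{\prod_{j=1}^{n-1}\frac{m_j}{\gamma m_j-Q_j+i0}\Big\}.
\end{equation}
The braces denote the sum over $\pi$ and the integral $\prod_i\int_{-1}^1dp_i/2$ over the line momenta. The net momentum $Q_j$ across gap $j$ obeys $|Q_j|\le2\min(j,n-j)$. For $k>1$ and $n\le5$, a denominator can vanish only if $m_j=1$ and $2\le j\le n-2$. Thus $\lambda_2=\lambda_3=0$ for all $k>1$, and $\lambda_4=\lambda_5=0$ for $k\ge2$. For $1<k<2$ the contributing sequences are $(1,1,1)$ at fourth order, and $(1,1,1,1)$, $(1,1,2,1)$, $(1,2,1,1)$ at fifth order. They give
\begin{align}
\lambda_4&=4\pi\Big\{\frac{\delta(\gamma-Q_2)}{(\gamma-Q_1)(\gamma-Q_3)}\Big\},\nonumber\\
\lambda_5&=2\pi\Big\{\frac{\delta(\gamma-Q_2)}{(\gamma-Q_1)(\gamma-Q_4)}\Big(\mathcal P\frac{8}{\gamma-Q_3}+\frac{4}{2\gamma-Q_3}\Big)\Big\}.
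\end{align}
The factor 2 in $\lambda_5$ accounts for the mirror pole at $Q_3=\gamma$. The two poles may be separated in this way because $Q_2$ and $Q_3$ have a Lipschitz joint density in the diagrams where both occur.

Since $\gamma>2$, all four lines of the first two vertices must cross the second gap. Call their momenta $a_1,a_2$ for the two lines of one direction and $b_1,b_2$ for the others, with $a_1+a_2+b_1+b_2=\gamma$. We sum over all attachments of these labelled lines on each side of the gap and divide by $2!\,2!$. The side with the first two vertices gives $\Sigma=\sum_{i,j}(a_i+b_j)^{-1}$, in which every denominator is at least $\gamma-2$. At fourth order the other side gives $\Sigma$ again, and by symmetry this factor may be replaced by $4/q$, where $a=a_1$ and $b=b_1$.

At fifth order, one of the three remaining vertices takes two of the lines. There are four equivalent choices, and we take $a_2,b_2$. The other two vertices take $a$ and $b$ and are joined by a line $p$. The vertex momenta $q_3,q_4,q_5$ are then $r$, $a+p$, $b-p$ in any order, with $\gamma-Q_3=q_3$ and $Q_4=q_5$. Using $q_3+q_4+q_5=\gamma$, the sum over the six orders is
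\[
\sum\frac1{\gamma-q_5}\Big(\frac8{q_3}+\frac4{\gamma+q_3}\Big)=\frac{8\gamma}{q_3q_4q_5}+\frac{8\gamma}{(\gamma-q_3)(\gamma-q_4)(\gamma-q_5)} .
\]
Its principal value integral over $-1\le p\le1$ is $8\gamma\mathcal B/q$. The integral of $\Sigma$ over $r-1\le a_2\le1$, at fixed $a_2+b_2=r$, is $\mathcal A$. The prefactors are $4\pi\cdot\frac14\cdot2^{-4}\cdot4=\pi/4$ and $2\pi\cdot\frac14\cdot2^{-5}\cdot4\cdot8\gamma=\pi\gamma/2$, which gives (\ref{l45}).

Finally, $\mathcal A>0$ inside $T$ because $\Sigma>0$. Also $\mathcal B>0$, because $\mathcal L$ is odd and increasing on $(-1,1)$, is positive beyond 1, and $a+b>0$. This proves (II).

Combining (I) and (II), for all but finitely many $k\in(1,2)$,
\[
\lambda(g)-\lambda(-g)=2\lambda_5g^5+O(g^6).
\]
Blue detuning therefore gives the larger LE at weak disorder, which is the sign seen in the simulations of Ref.~\cite{GK}. The effect is enhanced near both ends of the interval. The corner $a,b\to1$ of $T$ gives $\lambda_5\simeq\pi\ln^2(k-1)$ as $k\to1$, and $\lambda_5/\lambda_4\simeq8\ln[1/(2-k)]$ as $k\to2$.

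We shall also need $\lambda_4$ as $k\to1^+$. The first term of $\mathcal A$ contributes $\frac\pi2[-\ln(k-1)-1]+o(1)$. The contribution of the second tends to $\frac\pi4\int_{-1}^1\mathcal L^2da=\pi^3/6$. Hence
\begin{equation}
\bar\lambda_4(k)=\lambda_4(k)+\frac\pi2\ln(k-1)\ \longrightarrow\ \frac{\pi^3}{6}-\frac\pi2 ,
\label{bar}
\end{equation}
in agreement with Refs.~\cite{GK,Lugan}. For $k\le1$ we define $\bar\lambda_4$ to be this limit.

We turn to the edge itself, where the power series fails.

\textbf{(III)} \emph{Fix $B>0$ and $k_{\max}>1$. Uniformly for $1-g^2\Lambda^B\le k\le k_{\max}$,}
\begin{equation}
\lambda=\frac\pi2g^4\left[\ln\frac1{\pi g^2}+f(t)\right]+g^4\bar\lambda_4(k)+O(|g|^5\Lambda^C),
\label{edge}
\end{equation}
\begin{equation}
t=\frac{k-1-g^2\ln2}{\pi g^2},\qquad f(t)=1-\frac12\ln(1+t^2)-t\arccot t,
\end{equation}
\emph{where $0<\arccot t<\pi$.} No rational values of $k$ are excluded here.

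In the proof, $X\lesssim Y$ means $X\le\Lambda^CY$. Define
\begin{equation}
W(\zeta)=\int_0^\infty e^{-\zeta s}K^2(s)\,ds=\frac14\left[2\zeta\ln\zeta-(\zeta+2i)\ln(\zeta+2i)-(\zeta-2i)\ln(\zeta-2i)\right],
\label{W}
\end{equation}
together with the shifted wave number and the forward scattering phase
\[
\kappa=k-g^2\im W(-2ik),\qquad\Phi(x)=-2g\int_0^xv .
\]
The first step is to show that
\begin{equation}
\lambda=g^2\re\int_0^\infty e^{2i\kappa s}\langle v(0)v(s)e^{i\Phi(s)}\rangle\,ds+O(|g|^5\Lambda^C).
\label{gold}
\end{equation}
The second step evaluates this integral.

Solve (\ref{ric}) on $[0,2L_0]$ with $w=gv$, $z(0)=0$ and $A(0)=1$, and write $z=-igZ$. We compare $Z$ with the solution $Z_1$ of a linear equation:
\begin{equation}
Z'=2i(k-gv)Z+v-g^2vZ^2,\qquad Z_1'=2i(\kappa-gv)Z_1+v,\qquad Z_1(0)=0 .
\end{equation}
We claim that, except with probability $O(g^\infty)$,
\begin{equation}
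\sup|Z_1|\lesssim1,\qquad\sup|Z-Z_1|\lesssim|g| .
\label{claim}
\end{equation}
Introduce the stationary process
\[
u(x)=\int_0^\infty e^{(2i\kappa-g^2)s}v(x-s)\,ds,\qquad\mu=\langle vu\rangle=W(g^2-2i\kappa).
\]
The function $W$ is Lipschitz up to a logarithm, and $\re W(-2ik)=\frac\pi2(1-k)_+\lesssim g^2$. Therefore $\epsilon=2i(k-\kappa)-2g^2\mu$ satisfies $|\epsilon|\lesssim g^4$. The substitution $Z=u+e^{2i\kappa x+i\Phi}y$ gives $y(0)=-u(0)$ and
\begin{equation}
y'=e^{-i\Phi}\left(g^2ue^{-2i\kappa x}-2igS_1\right)-g^2\left(S_2e^{-i\Phi}+2S_3y+S_4e^{i\Phi}y^2\right)+\epsilon\left(ue^{-2i\kappa x-i\Phi}+y\right),
\label{y}
\end{equation}
where
\[
S_0=v,\quad S_1=vu\,e^{-2i\kappa x},\quad S_2=(vu^2-2\mu u)e^{-2i\kappa x},\quad S_3=vu-\mu,\quad S_4=v\,e^{2i\kappa x}.
\]
Keeping only the first of the three terms in (\ref{y}) gives the function $y_1$ that corresponds to $Z_1$.

We need the variance bounds $\langle|u|^2\rangle\lesssim1$ and $\langle|\int_x^{x+s}S_j|^2\rangle\lesssim s$. In terms of the modes $p,p'\in[-1,1]$ of $E$ and $\bar E$, both $v$ and $u$ are normal-ordered quadratic forms. Their kernels are $1$ and $h=[g^2+i(p-p'-2\kappa)]^{-1}$. Since $1-\kappa\lesssim g^2$,
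\[
|h|\lesssim\frac1{(1-p)+(1+p')+g^2}\lesssim\varrho(p)\varrho(p'),\qquad\varrho(p)=(1-|p|+g^2)^{-1/2}.
\]
Moreover $\int\varrho^2\lesssim1$, which proves the bound on $u$. The integral of $|h|$ over either one of its arguments is also $\lesssim1$.

Expand $S_j$ into normal-ordered monomials. By Plancherel's theorem, the variance contributed by a monomial with kernel $H$ is at most $Cs\sup_Q\int\delta(Q-\sum\pm p_i)|H|^2$. Each contracted line costs a factor $\lesssim1$. Each free leg has weight $\varrho$ if it belongs to a factor $u$, and weight one if it belongs to $v$. If $v$ has a free leg, we use that leg to remove the delta function, and the other integrals are $\lesssim1$.

Otherwise both legs of $v$ are contracted, and there are three cases. If they go to the same $u$, the result is the subtracted term $\mu$ in $S_3$ or $2\mu u$ in $S_2$, or else the term $\mu e^{-2i\kappa x}$ in $S_1$, whose integral is bounded. If they go to different factors $u$ in $S_2$ and no leg is free, the result is a constant $\lesssim1$ times $e^{-2i\kappa x}$. If they go to different factors $u$ and two legs are free, the kernel is a product of two single integrals of $h$, and is $\lesssim1$. This proves the variance bounds.

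Apply (G2) with $r=\Lambda^6$ and take a union bound over integer endpoints. The derivatives of $v$ and $u$ obey the same moment bounds as the processes, which controls the points in between. Except with probability $O(g^\infty)$, we then have throughout $[0,2L_0]$
\begin{equation}
|v|+|u|\lesssim1,\qquad\Big|\int_x^{x+s}S_j\Big|\lesssim\sqrt s .
\label{good}
\end{equation}

The rest of the proof of (\ref{claim}) is deterministic. Call $U$ slow if $|U|\lesssim1$ and $|U(x+s)-U(x)|\lesssim|g|\sqrt s$. Products of slow functions are slow, and $e^{\pm i\Phi}$ is slow by (\ref{good}). For slow $U$,
\begin{equation}
\Big|\int_x^{x+s}S_jU\Big|\lesssim\sqrt s .
\label{young}
\end{equation}
This is a borderline case of Young's estimate \cite{Young}. Replace $U$ first by $U(x)$, and then by step functions on successive bisections of the interval. The first term is bounded by (\ref{good}), and each bisection adds $\lesssim|g|s$. After $O(\Lambda)$ bisections the steps are shorter than one, and the remainder is also $\lesssim|g|s$. Finally, $|g|s\lesssim\sqrt s$ because $s\le2L_0$.

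By (\ref{young}), $y_1$ is slow, so $|Z_1|\lesssim1$. Let $d=y-y_1$, and suppose that $|d(x+s)-d(x)|\le|g|\sqrt s$ on an initial segment. Then $y$ and $e^{i\Phi}y^2$ are slow there, and (\ref{y}) and (\ref{young}) improve the bound to $|d(x+s)-d(x)|\lesssim g^2\sqrt s$. The H\"older seminorm of $d$ starts from zero and varies continuously with the segment, so the improved bound holds on all of $[0,2L_0]$. Thus $|Z-Z_1|=|d|\lesssim|g|$, which proves (\ref{claim}).

For real $w$ the current is conserved, so
\[
\ln|A|=-\tfrac12\ln(1-|z|^2)=\tfrac12g^2|Z_1|^2+O(|g|^3\Lambda^C).
\]
The exceptional event is negligible in the average, because $0\le\ln|A|\le2|g|\int|v|$ and $|Z_1|\le\int|v|$. By (\ref{loc}), $\lambda$ is the increment of $\langle\ln|A|\rangle$ between $L_0$ and $2L_0$, divided by $L_0$, up to $O(g^\infty)$. Also
\[
\partial_x\tfrac12\langle|Z_1|^2\rangle=\re\langle vZ_1\rangle=\re\int_0^xe^{2i\kappa s}\langle v(0)v(s)e^{i\Phi(s)}\rangle\,ds .
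\]
The integrand is $O(e^{-cg^2s})$, as we show next, so the upper limit may be sent to infinity. This gives (\ref{gold}).

The average in (\ref{gold}) is a Gaussian integral. Let $K_s$ be the operator $K$ restricted to $[0,s]$. Then
\begin{equation}
F(s)=\langle e^{i\Phi(s)}\rangle=\frac{e^{2igs}}{\det(1+2igK_s)},\qquad\ln F=-2\pi g^2s+2g^2\sigma(s)+O(|g|^3s).
\end{equation}
Here $\sigma(s)=\int\min(|x|,s)K^2(x)\,dx\le C\ln(2+s)$, and we used $\operatorname{Tr}K_s^n\le\pi^{n-1}s$. Under the weight $e^{i\Phi}/F$ the covariance of $E$ becomes $K_g=\sum_{n\ge0}(-2ig)^nK^{(n)}$, where $K^{(n)}$ is the convolution of $n+1$ kernels with intermediate points in $[0,s]$. Wick's theorem gives
\[
\langle v(0)v(s)e^{i\Phi(s)}\rangle=F\,(R^2+D^2),\qquad R=K_g(0,s),\qquad D=K_g(0,0)-1=K_g(s,s)-1 .
\]
The operator bound on $K$ gives $|K^{(n)}|\le\pi^n$. Hence $R$ is bounded, $D=-2ig\int_0^sK^2+O(g^2)$, and the contribution of $s>L_0$ is $O(g^\infty)$. Convolving the bound $|K(x)|\le2/(1+|x|)$ gives
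\[
|K^{(n)}(0,s)|\le C^{n+1}\frac{\ln^n(2+s)}{1+s}.
\]

For $s\le L_0$ it follows that $R^2=K^2+gr_1+g^2r_2+O(|g|^3\Lambda^C(1+s)^{-2})$. The functions $r_j$ do not depend on $g$ and are $O(\ln^2(2+s)/(1+s)^2)$. In the terms with $r_1$, $r_2$ and $\sigma$ we may drop the damping factor $e^{-2\pi g^2s}$, since $\int_0^{L_0}ds/(1+s)\lesssim1$. This gives
\[
\int_0^\infty e^{2i\kappa s}FR^2ds=W(2\pi g^2-2i\kappa)+\int_0^\infty e^{2i\kappa s}\left[gr_1+g^2(r_2+2\sigma K^2)\right]ds+O(|g|^3\Lambda^C).
\]
For the other term we use $F'=-2igDF$, $D'=-2igR^2$ and $D(0)=0$. Integration by parts gives, for $j=2,3$,
\[
\int_0^\infty e^{2i\kappa s}FD^jds=\frac g\kappa\int_0^\infty e^{2i\kappa s}F\,(jR^2D^{j-1}+D^{j+1})\,ds .
\]
For $j=3$ this is $O(|g|^3)$. For $j=2$ it is therefore
\[
-\frac{4ig^2}{\kappa}\int_0^\infty ds\,e^{2i\kappa s}K^2(s)\int_0^sK^2+O(|g|^3\Lambda^C).
\]

Apart from $W$, we are left with Fourier integrals of fixed functions that are $O(\ln^2(2+s)/(1+s)^2)$. These are Lipschitz in $\kappa$ up to a power of a logarithm, so $\kappa$ may be replaced by $k$ in them. Hence
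\begin{equation}
\lambda=g^2\re W(2\pi g^2-2i\kappa)+g^3G_3(k)+g^4G_4(k)+O(|g|^5\Lambda^C),
\label{pre}
\end{equation}
where $G_3$ and $G_4$ are independent of $g$ and have the same regularity.

From (\ref{W}),
\[
g^2\re W(2\pi g^2-2i\kappa)=\frac\pi2g^4\left[\ln\frac1{\pi g^2}+f\Big(\frac{\kappa-1}{\pi g^2}\Big)+\ln\frac{k^2}{k+1}\right]+O(g^6).
\]
We have $W(-2i)=i\ln2$ and $f'(t)=-\arccot t=O(1/(1+t_+))$. Replacing the argument of $f$ by $t$ thus changes $f$ by $\lesssim g^2$.

At a fixed irrational $k>1$, we have $f(t)=-\ln t+O(t^{-2})$, and (\ref{pre}) can be compared with (I) and (II). This gives $G_3=0$ and $G_4+\frac\pi2\ln[k^2/(k+1)]=\bar\lambda_4$. By continuity these relations hold for all $k\ge1$. For the allowed $k<1$ they hold with an error $\lesssim g^2$. This proves (III).

Equation (\ref{edge}) can be checked on the lower side of the edge, which was not used to fix any constant. For $t\to-\infty$ it becomes
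\[
\lambda\simeq\frac\pi2g^2(1-k)+\frac\pi2g^4\left[\ln\frac2{1-k}-1+\frac{\pi^2}3\right].
\]
This is the Born term plus the $k\to1^-$ limit of the fourth order expression in the Appendix of Ref.~\cite{Lugan}, including the $\ln2$ by which it differs from (\ref{bar}). At the edge itself,
\[
\lambda=\pi g^4\left[\ln(1/|g|)+1.25\ldots\right]+O(|g|^5\Lambda^C).
\]
Since $f'<0$, the leading profile has no peak. Since $f''=1/(1+t^2)$, it is the kink of the Born term smoothed by a Lorentzian of half-width $\pi g^2$, centered at $k=1+g^2\ln2$. The smoothing comes from the diffusion of the forward scattering phase and persists in an infinite sample. It is thus distinct from the finite size smearing discussed in Ref.~\cite{GK}.

In conclusion, the LE in a 1D speckle with a rectangular aperture has a complete weak disorder expansion at every irrational $k/k_c$. Its fifth order term is the leading difference between blue and red detuning for $k_c<k<2k_c$, and is positive there. At the effective mobility edge the logarithmic divergence of fourth order theory is cut off by phase diffusion, and Eq.~(\ref{edge}) describes the whole crossover. These statements are asymptotic as $g\to0$. We have not addressed the convergence of the series, the odd correction inside the crossover window, or the form of the higher orders at rational $k/k_c$.

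\end{document}
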